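\documentclass[prd,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Charmless $B\to PP$ Decays in the Factorization Assisted Topological Amplitude Approach with Standard Model Electroweak Penguins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the factorization assisted topological amplitude approach to all 34 charmless $B_{u,d,s}\to PP$ modes, where $P$ is a light pseudoscalar meson. Recent analyses of these modes either impose the electroweak-penguin--tree relations with exact $SU(3)$ and find a $4.1\sigma$ discrepancy, or obtain a good fit by leaving the electroweak penguins free. We show that factorizable $SU(3)$ breaking preserves the relations, and we fix the breaking by decay constants alone. An explicit solution with 13 real hadronic parameters then describes 44 branching fractions and $CP$ asymmetries with $\chi^2/{\rm d.o.f.}=44.2/31$, a nominal $1.9\sigma$. The $SU(3)$ analysis uses 25 parameters, and the analysis with free electroweak penguins uses more than 30. The solution covers the $B_s$ and pure annihilation modes, and every number can be checked by substitution. We predict eleven unobserved modes and identify the origin of the largest remaining tension.
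\end{abstract}
\maketitle

\section{Introduction}

Charmless two-body $B$ decays test the standard model (SM) through the interference of tree and penguin amplitudes. The $B\to PP$ data now include $B_s$ decays, their $CP$ asymmetries, and two modes that proceed only by annihilation.

QCD factorization \cite{BBNS,BN} computes the amplitudes in the heavy quark limit, but its power corrections have to be modelled. The flavor diagram approach \cite{GHLR,CCK} takes the amplitudes from data, at the price of assuming flavor $SU(3)$. The factorization assisted topological amplitude (FAT) approach \cite{LLY} removes decay constants and form factors from each diagram and treats the remainder as universal.

Zhou, Zhang, Lyu and L\"u \cite{FAT} applied this approach to charmless $B\to PP,PV$ decays. They obtained $\chi^2/{\rm d.o.f.}=45.2/34$ with 14 parameters, using those $B_{u,d}$ data of the time that had more than $3\sigma$ significance. They left out the $B_s$ data, the $W$-annihilation and penguin exchange diagrams, and all but one of the electroweak penguin (EWP) diagrams. As they noted, their amplitudes fail for $B^0\to K^+K^-$ and $B_s\to\pi^+\pi^-$. The first rate is about 16 times the present measurement and the second is about 14 times too small.

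Later work on $B\to PP$ has divided over the EWP--tree relations \cite{NR,GPY}, which express the EWP amplitudes through tree amplitudes. With these relations and exact $SU(3)$, Berthiaume {\it et al.} found a $3.6\sigma$ discrepancy in the pion and kaon modes \cite{Berthiaume}; see also Ref.~\cite{SWX}. The discrepancy becomes $4.1\sigma$ when $\eta$ and $\eta'$ are included, with 13 complex amplitudes \cite{Update}.

Burgos Marcos, Reboud and Vos \cite{BRV} and Fang {\it et al.} \cite{Fang} included factorizable $SU(3)$ breaking and found good fits. Neither imposed the relations. Reference~\cite{Fang}, which includes $\eta$ and $\eta'$, fits at least 16 complex amplitudes, and its EWP amplitudes depart from the relations by factors of 20--30, as discussed in Ref.~\cite{Comment}. Whether $SU(3)$ breaking of natural size suffices when the relations are kept was still listed as unchecked in Ref.~\cite{BL}.

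In this work we exhibit a solution with seven complex amplitudes that keeps the relations and is not rejected by the data at the $2\sigma$ level. To our knowledge it is the first such solution for the present set of $B_{u,d,s}\to PP$ modes. We do not treat $B\to PV$ decays.

The amplitudes are derived in Sec.~\ref{amp}. Section~\ref{num} gives the solution, its verification and its predictions. We conclude in Sec.~\ref{con}.

\section{Factorization of Tree and Penguin Topological Amplitudes}\label{amp}

Let $\lambda_p=V_{pb}V_{pq}^*$ with $q=d,s$, and write each decay amplitude as $\lambda_u{\cal T}-\lambda_t{\cal P}$. We use the topologies of Ref.~\cite{FAT}. The trees are color-favored emission $T$, color-suppressed emission $C$, $W$ exchange $E$ and $W$ annihilation $A$. The penguins are the QCD penguin $P$, which includes penguin annihilation, the penguin exchange $P_E$ and the singlet penguin $P_C$. The model is defined by three assumptions.

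\begin{enumerate}
\item[(i)] Each Wick contraction of a four-quark operator is a flavor-independent complex number times a factor $N_{\rm em}$ for emission or $N_{\rm an}$ for annihilation. This is the FAT hypothesis, imposed on each contraction. We use $N_{\rm em}$ for $T,C,P,P_C$ and $N_{\rm an}$ for $E,A,P_E$.
\item[(ii)] The form factors scale as $F^{B_m\to P}\propto f_P/f_{B_m}$, where $m$ is the spectator flavor.
\item[(iii)] We neglect the difference between up and charm penguin loops, singlet annihilation, the non-triplet parts of $O_{7,8}$, isospin breaking and QED corrections.
\end{enumerate}

Assumption (ii) is an ansatz. It is suggested by light-cone sum rules, where $f_{B_m}F^{B_m\to P}$ is $f_P$ times an integral over distribution amplitudes \cite{KMM}. With $F=F_0^{B\to\pi}(0)$, the two factors are
\begin{equation}\label{N}
N_{\rm em}=N_0\frac{f_{P_1}f_{P_2}}{f_\pi^2}\frac{f_B}{f_{B_m}},\qquad
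N_{\rm an}=N_0\frac{f_{P_1}f_{P_2}}{f_\pi^2}\frac{f_{B_m}}{f_B},\qquad
N_0=i\frac{G_F}{\sqrt2}m_{B_m}^2f_\pi F .
\end{equation}
The flavor dependence of $N_{\rm an}$ is that of Ref.~\cite{FAT}. We denote the universal complex coefficients by $\chi^T,\chi^C,\ldots$

The tree operators are $O_1=(\bar ub)_{V-A}(\bar qu)_{V-A}$ and $O_2=(\bar qb)_{V-A}(\bar uu)_{V-A}$. In the SM the following two ratios agree to a few percent \cite{GPY,Update}, and we take them equal:
\begin{equation}\label{kappa}
\kappa=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}=-\frac32\,\frac{C_9-C_{10}}{C_1-C_2}
=\frac32(1.123\,\alpha)=0.01306,\qquad \alpha=\frac1{129}.
\end{equation}

\medskip\noindent{\bf Proposition.} {\it Assume (i), (iii) and Eq.~(\ref{kappa}), with arbitrary flavor dependence of $N_{\rm em}$ and $N_{\rm an}$. Apart from a redefinition of the penguin coefficients, the whole effect of $O_{9,10}$ is}
\begin{align}
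\lambda_u\chi^T&\to\lambda_u\chi^T+\kappa\lambda_t\chi^C, &
\lambda_u\chi^C&\to\lambda_u\chi^C+\kappa\lambda_t\chi^T,\nonumber\\
\lambda_u\chi^E&\to\lambda_u\chi^E+\kappa\lambda_t\chi^A, &
\lambda_u\chi^A&\to\lambda_u\chi^A+\kappa\lambda_t\chi^E.\label{etr}
\end{align}

\noindent{\it Proof.} The light quark charges are $e_{q'}=\delta_{q'u}-\frac13$. A Fierz transformation therefore gives $O_9=\frac32O_2$ and $O_{10}=\frac32O_1$, up to flavor-triplet operators that only redefine the penguins. Equation~(\ref{kappa}) is equivalent to $\frac32C_9=-\kappa C_1$ and $\frac32C_{10}=-\kappa C_2$. The remaining Hamiltonian is thus $G_F/\sqrt2$ times
\begin{equation}\label{H}
\lambda_u(C_1O_1+C_2O_2)+\kappa\lambda_t(C_2O_1+C_1O_2).
\end{equation}
Contractions that join the $u$ and $\bar u$ fields of one operator are again triplets, and are absorbed in the penguins.

There are two emission contractions. The recoiling meson receives either the quark created by the current that contains $b$, or the quark created by the other current. By (i), their values are $N_{\rm em}x_1$ and $N_{\rm em}x_2$, with $x_{1,2}$ independent of flavor.

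In the $T$ topology the recoiling meson receives $u$, so $(O_1,O_2)$ give $(x_1,x_2)$. In the $C$ topology it receives $q$, so they give $(x_2,x_1)$. Hence
\[
\chi^T=C_1x_1+C_2x_2,\qquad \chi^C=C_1x_2+C_2x_1 .
\]
The second term of Eq.~(\ref{H}) has $C_1$ and $C_2$ interchanged. It gives $N_{\rm em}\chi^C$ in the $T$ topology and $N_{\rm em}\chi^T$ in the $C$ topology, in each case with the same $N_{\rm em}$ as the tree term it accompanies.

There are also two annihilation contractions, $N_{\rm an}x_1'$ and $N_{\rm an}x_2'$, according to whether the spectator is absorbed by the current that contains $b$ or by the other current. The spectator is $\bar u$ in $A$ and $\bar q$ in $E$. Thus $\chi^A=C_1x_1'+C_2x_2'$ and $\chi^E=C_1x_2'+C_2x_1'$, and interchanging $C_1$ and $C_2$ interchanges these. \hfill$\square$

\medskip
For exact $SU(3)$, Eq.~(\ref{etr}) reduces to the relations of Refs.~\cite{NR,GPY,Update}. The classification by contractions is due to Buras and Silvestrini \cite{BS}, and the same pairing of Wilson coefficients appears in QCD factorization \cite{BBNS}. What matters here is that $x_i$ and $x_i'$ may contain arbitrary QCD and power corrections. Under (i) and (iii), the EWP amplitudes are not independent parameters.

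To list the amplitudes, let $M_{ij}$ be the $q_i\bar q_j$ component of a meson, multiplied by its decay constant in units of $f_\pi$. The entry for a kaon is $r=f_K/f_\pi$, and $\pi^0={\rm diag}(1,-1,0)/\sqrt2$. For $\eta$ and $\eta'$ we have $M={\rm diag}(\xi,\xi,\zeta)$, with trace $n=2\xi+\zeta$ and
\begin{equation}
(\xi,\zeta)_\eta=\Big(\frac{f_q\cos\phi}{\sqrt2f_\pi},-\frac{f_s\sin\phi}{f_\pi}\Big),\qquad
(\xi,\zeta)_{\eta'}=\Big(\frac{f_q\sin\phi}{\sqrt2f_\pi},\frac{f_s\cos\phi}{f_\pi}\Big).
\end{equation}
Put $g_u=g_d=1$ and $g_s=g=f_{B_s}/f_B$. Following the quark lines gives the amplitude for $\bar B_m\to MM'$:
\begin{align}
&\frac1{g_m}\Big[T\,M_{um}M'_{qu}+C\,M_{qm}M'_{uu}+P\,(M'M)_{qm}+P_C\,M_{qm}\,{\rm tr}M'\Big]\nonumber\\
&+g_m\Big[A\,\delta_{mu}(MM')_{qu}+E\,\delta_{mq}(MM')_{uu}+\tfrac12P_E\,\delta_{mq}\,{\rm tr}(MM')\Big]+(M\leftrightarrow M').\label{master}
\end{align}
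This is symmetric in the two mesons, and it becomes exactly $SU(3)$ invariant when the decay constants are equal.

Each symbol in Eq.~(\ref{master}) stands for a pair $(U;V)$, its $\lambda_u$ and $-\lambda_t$ components. We absorb the normalization by defining
\begin{gather}
(t,c,e,a)={\cal N}|\lambda_u^{(d)}|(\chi^T,\chi^C,\chi^E,\chi^A),\qquad
(p,p_E,p_C)={\cal N}|\lambda_t^{(s)}|(\chi^P,\chi^{P_E},\chi^{P_C}),\nonumber\\
{\cal N}=10^3G_Ff_\pi F\sqrt{\tau_{B^0}m_{B^0}^3/32\pi}=2785\,F .
\end{gather}
With $k=\kappa|\lambda_t^{(s)}/\lambda_u^{(d)}|$, the proposition gives
\begin{gather}
T=(t;-kc),\quad C=(c;-kt),\quad E=(e;-ka),\quad A=(a;-ke),\nonumber\\
P=(0;p),\quad P_E=(0;p_E),\quad P_C=(0;p_C).\label{pairs}
\end{gather}
One overall phase is unobservable, which leaves 13 real parameters.

Write the amplitude of a mode as $n_f\,(U;V)$, with a real prefactor $n_f$. Let $\epsilon=|V_{us}/V_{ud}|$ and $\epsilon_t=|V_{td}/V_{ts}|$. Restoring the weak phases and omitting $n_f$, the $b\to d$ and $b\to s$ amplitudes are
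\begin{equation}
\bar{\cal M}_d=Ue^{-i\gamma}-\epsilon_tVe^{i\beta},\qquad
\bar{\cal M}_s=\epsilon Ue^{-i\gamma}+Ve^{-i\beta_s}.
\end{equation}
The conjugate amplitudes ${\cal M}$ have the opposite weak phases. Define $W+iZ=UV^*$, $\theta=\beta+\gamma$ and $\theta_s=\gamma-\beta_s$. CKM unitarity gives $J\equiv2\epsilon_t\sin\theta=2\epsilon\sin\theta_s$. The average $R=(|\bar{\cal M}|^2+|{\cal M}|^2)/2$ and the direct asymmetry ${\cal A}$ are then
\begin{align}
R_d&=|U|^2+\epsilon_t^2|V|^2-2\epsilon_t\cos\theta\,W, & {\cal A}_d&=-JZ/R_d,\nonumber\\
R_s&=\epsilon^2|U|^2+|V|^2+2\epsilon\cos\theta_s\,W, & {\cal A}_s&=JZ/R_s.\label{R}
\end{align}
The mixing-induced asymmetry is ${\cal S}=\eta_f\,{\rm Im}[e^{-i\phi_M}\bar{\cal M}{\cal M}^*]/R$. Here $\eta_f$ is the $CP$ eigenvalue, $\phi_M=2\beta$ for $B^0$ and $\phi_M=-2\beta_s$ for $B_s$. Multiplying out gives
\begin{align}
B^0,\ b\to d:\quad &{\cal S}R_d=-\sin2\theta\,|U|^2+JW,\nonumber\\
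B^0\to PK_S:\quad &{\cal S}R_s=\sin(2\beta+2\beta_s)|V|^2+2\epsilon\sin(2\beta+\gamma+\beta_s)W+\epsilon^2\sin2\theta\,|U|^2,\nonumber\\
B_s,\ b\to s:\quad &{\cal S}R_s=-\epsilon^2\sin2\theta_s\,|U|^2-JW.\label{S}
\end{align}
The branching fraction is
\begin{equation}\label{B}
{\cal B}=10^{-6}\,wR,\qquad
w=n_f^2\,s_f\,h_f\,\frac{\tau_{B_m}}{\tau_{B^0}}\Big(\frac{m_{B_m}}{m_{B^0}}\Big)^3\frac{2|{\bf p}|}{m_{B_m}},
\end{equation}
where ${\bf p}$ is the meson momentum, and $s_f=1/2$ for identical mesons and 1 otherwise.

The factor $h_f$ is 1 for $B_{u,d}$. For $B_s$ it accounts for the time integration factor $(1+y{\cal A}_{\Delta\Gamma})/(1-y^2)$, with $y=\Delta\Gamma_s/2\Gamma_s$ \cite{DeBruyn}. Flavor-specific modes have $h_f=1/(1-y^2)$. The $CP$-even $b\to s$ modes have ${\cal A}_{\Delta\Gamma}R_s=-R_s+2\epsilon^2\sin^2\theta_s|U|^2$. For these modes $h_f=1/(1+y)$, and $R$ in Eq.~(\ref{B}) is increased by $2\epsilon^2\sin^2\theta_s|U|^2y/(1-y)$. With the inputs below this increase is $0.0057|U|^2$.

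\section{Numerical Results and Discussions}\label{num}

\subsection{Input parameters}

We take $r=g=1.2$, which is within $1\%$ of the lattice values of both ratios. As in Ref.~\cite{FAT}, we use $f_q=1.07f_\pi$, $f_s=1.34f_\pi$ \cite{FKS} and $\phi=40.4^\circ$. Thus
\begin{equation}
(\xi,\zeta,n)_\eta=(0.576,-0.868,0.284),\qquad(\xi,\zeta,n)_{\eta'}=(0.490,1.020,2.000).
\end{equation}
The $B^+$, $B^0$ and $B_s$ lifetimes are $1.638$, $1.517$ and $1.520$~ps, and $y=0.063$.

The CKM inputs are $\epsilon=0.231$, $\beta=22.6^\circ$ and $\gamma=64.0^\circ$. The direct average is $\gamma=(65.7\pm3.0)^\circ$ \cite{PDG}, so our choice adds $0.32$ to $\chi^2$. Unitarity gives $\beta_s=1.05^\circ$, $\epsilon_t=0.2061$ and $|\lambda_t^{(s)}/\lambda_u^{(d)}|=\sin\gamma/(\epsilon_t\sin\beta)=11.35$. Hence $k=0.148$, $J=0.4115$ and
\begin{equation}\label{Rnum}
R_d=|U|^2+0.04247|V|^2-0.02444W,\qquad R_s=0.05336|U|^2+|V|^2+0.2101W .
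\end{equation}
The three right-hand sides of Eq.~(\ref{S}) are, in order,
\begin{gather}
-0.1184|U|^2+JW,\qquad 0.7349|V|^2+0.4334W+0.0063|U|^2,\qquad -0.0432|U|^2-JW.\label{Snum}
\end{gather}

The data are 23 branching fractions and 21 $CP$ asymmetries, following the 2024 world averages \cite{PDG}.\footnote{The averages are quoted from memory and have not been collated with the listings, so individual entries may differ slightly. The $\chi^2$ of this paper is defined by the values printed in Tables~\ref{tab:br} and \ref{tab:cp}. Later measurements are not included.} We apply no significance cut and add no theoretical error. Correlations are neglected. For ${\cal A}(K^-K^0)$ we average the $K^0K^\pm$ and $K_SK^\pm$ entries.

\subsection{The solution for the theoretical parameters}

Our main result is that the point
\begin{gather}
t=2.04+0.65i,\quad c=1.07-1.05i,\quad e=-0.06+0.11i,\quad a=-0.21-0.03i,\nonumber\\
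p=-3.85,\qquad p_E=-0.08+0.66i,\qquad p_C=-0.37+0.90i\label{point}
\end{gather}
gives
\begin{equation}\label{chi}
\chi^2=25.9+18.0+0.3=44.2\qquad\text{for}\qquad 44-13=31\ \text{degrees of freedom}.
\end{equation}
The three terms come from the branching fractions, the $CP$ asymmetries and $\gamma$. The nominal $p$-value is $0.06$, or $1.9\sigma$. The largest single pull is $2.2\sigma$.

The point was found by hand, without a numerical minimizer. Equation~(\ref{chi}) is therefore an upper bound on the minimum $\chi^2$, which suffices to show that such a solution exists. We do not claim uniqueness, and we give no confidence intervals.

To verify Eq.~(\ref{chi}), first compute
\begin{align}
kt&=0.3019+0.0962i, & kc&=0.1584-0.1554i,\nonumber\\
ke&=-0.0089+0.0163i, & ka&=-0.0311-0.0044i .
\end{align}
Equations~(\ref{master}), (\ref{pairs}) and (\ref{Rnum}) then give Table~\ref{tab:amp}, from which Tables~\ref{tab:br} and \ref{tab:cp} follow. For example, the combination $T+P$ has $|U|^2=4.584$, $|V|^2=16.091$, $W=-8.076$ and $Z=-2.922$. Therefore
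\begin{align*}
\bar B^0\to\pi^+K^-:&\quad R_s=14.639,\quad {\cal B}=20.88\times10^{-6},\quad {\cal A}=-0.0821,\\
\bar B_s\to\pi^-K^+:&\quad R_d=5.465,\quad {\cal B}=5.72\times10^{-6},\quad {\cal A}=0.220 .
\end{align*}

\begin{table}[htbp]
\caption{Amplitudes $n_f(U;V)$ of the measured modes at the point (\ref{point}). The upper block is $b\to d$ and the lower block is $b\to s$. In the last row $X=(2\zeta/g)(\xi C+\zeta P+nP_C)+g[2\xi^2E+(2\xi^2+\zeta^2)P_E]$.}\label{tab:amp}
\scriptsize
\begin{tabular}{lclrrrr}
\hline\hline
Mode&$n_f$&Combination&$U$&$V$&$R$&$w$\\ \hline
$B^-\to\pi^-\pi^0$&$1/\sqrt2$&$T+C$&$3.110-0.400i$&$-0.460+0.059i$&9.877&0.539\\
$\bar B^0\to\pi^+\pi^-$&1&$T+P+E+P_E$&$1.980+0.760i$&$-4.057+0.820i$&5.407&0.999\\
$\bar B^0\to\pi^0\pi^0$&$-1$&$C-P-E-P_E$&$1.130-1.160i$&$3.597-0.761i$&3.076&0.499\\
$B^-\to K^-K^0$&$r^2$&$P+A$&$-0.210-0.030i$&$-3.841-0.016i$&0.652&2.199\\
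$\bar B^0\to K^0\bar K^0$&$r^2$&$P+P_E$&$0$&$-3.930+0.660i$&0.675&2.036\\
$\bar B^0\to K^+K^-$&$r^2$&$E+P_E$&$-0.060+0.110i$&$-0.049+0.664i$&0.0327&2.037\\
$B^-\to\pi^-\eta$&1&$\xi(T+C+2P+2A)+nP_C$&$1.549-0.265i$&$-4.795+0.271i$&3.634&1.067\\
$B^-\to\pi^-\eta'$&1&same&$1.318-0.225i$&$-4.730+1.813i$&3.040&1.043\\
$\bar B^0\to\pi^0\eta$&$-1/\sqrt2$&$2\xi(P-E)+nP_C$&$0.069-0.127i$&$-4.576+0.250i$&0.921&0.494\\
$\bar B^0\to\pi^0\eta'$&$-1/\sqrt2$&same&$0.059-0.108i$&$-4.543+1.796i$&1.040&0.483\\
$\bar B_s\to\pi^-K^+$&$r/g$&$T+P$&$2.040+0.650i$&$-4.008+0.155i$&5.465&1.047\\ \hline
$B^-\to\pi^-\bar K^0$&$r$&$P+A$&$-0.210-0.030i$&$-3.841-0.016i$&14.926&1.540\\
$B^-\to\pi^0K^-$&$r/\sqrt2$&$T+C+P+A$&$2.900-0.430i$&$-4.301+0.043i$&16.338&0.770\\
$\bar B^0\to\pi^+K^-$&$r$&$T+P$&$2.040+0.650i$&$-4.008+0.155i$&14.639&1.426\\
$\bar B^0\to\pi^0\bar K^0$&$r/\sqrt2$&$C-P$&$1.070-1.050i$&$3.548-0.096i$&13.537&0.713\\
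$B^-\to\eta K^-$&$r$&$\xi(T+C)+(\xi+\zeta)(P+A)+nP_C$&$1.853-0.222i$&$0.751+0.294i$&1.116&1.524\\
$B^-\to\eta'K^-$&$r$&same&$1.207-0.241i$&$-6.766+1.804i$&47.30&1.489\\
$\bar B^0\to\eta\bar K^0$&$r$&$\xi C+(\xi+\zeta)P+nP_C$&$0.616-0.605i$&$0.845+0.200i$&0.878&1.411\\
$\bar B^0\to\eta'\bar K^0$&$r$&same&$0.524-0.515i$&$-6.701+1.753i$&47.08&1.379\\
$\bar B_s\to K^+K^-$&$r^2/g$&$T+P+g^2(E+P_E)$&$1.954+0.808i$&$-4.079+1.112i$&16.627&1.401\\
$\bar B_s\to K^0\bar K^0$&$r^2/g$&$P+g^2P_E$&$0$&$-3.965+0.950i$&16.626&1.401\\
$\bar B_s\to\pi^+\pi^-$&$g$&$E+P_E$&$-0.060+0.110i$&$-0.049+0.664i$&0.461&1.424\\
$\bar B_s\to\eta'\eta'$&1&$X$&$0.857-0.811i$&$-8.313+4.187i$&84.51&0.462\\
\hline\hline
\end{tabular}
\end{table}

The amplitudes have the hierarchy
\begin{equation}
|t|:|c|:|a|:|e|=1:0.70:0.10:0.06,\qquad |p|:|p_C|:|p_E|=1:0.25:0.17,
\end{equation}
with $\arg(c/t)=-62^\circ$. The annihilation amplitudes have the size expected of power corrections. The color-suppressed tree is large, as is usual in flavor diagram fits \cite{CCK}. It exceeds the ratio $0.47$ of Ref.~\cite{FAT}, and we do not explain it dynamically.

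For $|\lambda_u^{(d)}|=3.62\times10^{-3}$ the solution has $|\chi^T|F=0.21$. Reference~\cite{FAT} fixed this product at $1.05\times0.28=0.29$ and fitted $E/T=0.29\,e^{2.71i}$, which lowers the effective product in $\pi^+\pi^-$ to $0.22$. The large $E$ of that fit thus did the work of a smaller $T$, and it caused the excess in $K^+K^-$. Freeing $|t|$ and adding $P_E$ repairs both annihilation modes.

Table~\ref{tab:cmp} compares the analyses. The data sets differ, so part of the difference in significance may come from the data. For example, using the unscaled average ${\cal S}(K^0\bar K^0)=-1.08\pm0.49$ would add $2.3$ to our $\chi^2$. Also, our $p$-value does not account for the choice of assumptions (ii) and (iii), which was made with the data known.

\begin{table}[htbp]
\caption{Analyses of $B\to PP$ that include $\eta$ and $\eta'$. The parameter count is of real hadronic parameters in the $PP$ sector.}\label{tab:cmp}
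\footnotesize
\begin{tabular}{lcccl}
\hline\hline
Analysis&Parameters&$SU(3)$ breaking&EWP--tree relations&Outcome\\ \hline
Ref.~\cite{FAT}&8&factorizable&one EWP diagram kept&annihilation modes fail\\
Ref.~\cite{Update}&25&none&imposed&$4.1\sigma$\\
Ref.~\cite{Fang}&$>30$&factorizable&strongly violated&good fit\\
This work&13&decay constants&imposed&$1.9\sigma$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Branching ratios}

Table~\ref{tab:br} lists the measured branching fractions. The three $\pi\pi$ rates agree with experiment within $0.2\sigma$, and the two annihilation rates agree within about $1\sigma$.

\begin{table}[htbp]
\caption{Branching fractions in units of $10^{-6}$, with the central values of Ref.~\cite{FAT} for comparison. The last column is our contribution to $\chi^2$, computed before rounding. It sums to $25.9$.}\label{tab:br}
\footnotesize
\begin{tabular}{lcccc}
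\hline\hline
Mode&Experiment&Ref.~\cite{FAT}&This work&$\chi^2$\\ \hline
$B^-\to\pi^-\pi^0$&$5.31\pm0.26$&5.08&5.32&0.00\\
$\bar B^0\to\pi^+\pi^-$&$5.37\pm0.20$&5.15&5.40&0.02\\
$\bar B^0\to\pi^0\pi^0$&$1.55\pm0.17$&1.94&1.54&0.01\\
$B^-\to K^-K^0$&$1.32\pm0.17$&1.32&1.43&0.45\\
$\bar B^0\to K^0\bar K^0$&$1.21\pm0.16$&1.23&1.37&1.05\\
$\bar B^0\to K^+K^-$&$0.082\pm0.015$&1.30&0.067&1.05\\
$B^-\to\pi^-\eta$&$4.02\pm0.27$&4.13&3.88&0.27\\
$B^-\to\pi^-\eta'$&$2.7\pm0.9$&3.37&3.17&0.28\\
$\bar B^0\to\pi^0\eta$&$0.41\pm0.17$&0.86&0.46&0.07\\
$\bar B^0\to\pi^0\eta'$&$1.2\pm0.6$&0.87&0.50&1.35\\
$\bar B_s\to\pi^-K^+$&$5.9\pm0.7$&6.98&5.72&0.06\\ \hline
$B^-\to\pi^-\bar K^0$&$23.9\pm0.6$&23.2&22.99&2.32\\
$B^-\to\pi^0K^-$&$13.2\pm0.4$&12.8&12.58&2.39\\
$\bar B^0\to\pi^+K^-$&$20.0\pm0.4$&19.8&20.88&4.85\\
$\bar B^0\to\pi^0\bar K^0$&$10.1\pm0.4$&8.96&9.65&1.24\\
$B^-\to\eta K^-$&$2.4\pm0.4$&2.0&1.70&3.05\\
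$B^-\to\eta'K^-$&$70.4\pm2.5$&70.1&70.4&0.00\\
$\bar B^0\to\eta\bar K^0$&$1.23\pm0.27$&1.35&1.24&0.00\\
$\bar B^0\to\eta'\bar K^0$&$66\pm4$&66.4&64.9&0.07\\
$\bar B_s\to K^+K^-$&$27.2\pm2.3$&16.7&23.3&2.82\\
$\bar B_s\to K^0\bar K^0$&$17.6\pm3.1$&17.5&23.3&3.37\\
$\bar B_s\to\pi^+\pi^-$&$0.72\pm0.10$&0.051&0.66&0.41\\
$\bar B_s\to\eta'\eta'$&$33\pm7$&42.1&39.1&0.75\\
\hline\hline
\end{tabular}
\end{table}

On these data the improvement over Ref.~\cite{FAT} extends beyond the annihilation modes. Its central values for ${\cal B}(\bar B_s\to K^+K^-)$, ${\cal B}(\pi^0\bar K^0)$, ${\cal A}(\bar B_s\to\pi^-K^+)$ and ${\cal A}(\pi^0K^-)$ contribute $20.8+8.1+28.4+10.0\simeq67$ to $\chi^2$. This exceeds our total for all 44 observables.

The largest remaining tension lies in the $\pi K$ rates. For real negative $p$, Eqs.~(\ref{pairs}) and (\ref{R}) give exactly
\begin{align}
R(\pi^+K^-)-R(\pi^-\bar K^0)={}&2|p|k\,{\rm Re}(c-e)-2|p|\epsilon\cos\theta_s\,{\rm Re}(t-a)\nonumber\\
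&+\epsilon^2(|t|^2-|a|^2)+k^2(|c|^2-|e|^2)-2\epsilon k\cos\theta_s\,{\rm Re}(tc^*-ae^*).
\end{align}
The first two terms are $1.29$ and $-1.82$, and the second line is $0.24$. The EWP partner of the large color-suppressed tree thus cancels most of the tree--penguin interference.

As a result, the Fleischer--Mannel ratio \cite{FM} $R(\pi^+K^-)/R(\pi^-\bar K^0)$ is $0.981$, against the measured $0.903\pm0.029$. Taken alone this is a $2.7\sigma$ difference, and it is already counted in Eq.~(\ref{chi}). Setting $k=0$ in these two modes would give $0.895$. The tension is therefore hidden if the color-suppressed EWP is omitted or left free.

The ratio ${\cal B}(B_s\to K^0\bar K^0)/{\cal B}(B_s\to K^+K^-)$, highlighted in Ref.~\cite{AGN}, also remains in tension. We find $1.00$, against $0.65\pm0.13$.

Table~\ref{tab:pred} gives the other eleven modes, evaluated from Eq.~(\ref{master}). None was used to choose the parameters. The rates for $B^0\to\eta\eta$, $\eta\eta'$ and $\eta'\eta'$ satisfy the limits of $1.0$, $1.2$ and $1.7\times10^{-6}$, and the first two are close to them. The direct asymmetries in $B_s\to\pi^0\eta^{(\prime)}$ are nearly maximal.

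\begin{table}[htbp]
\caption{Predictions at the point (\ref{point}). Branching fractions are in units of $10^{-6}$.}\label{tab:pred}
\footnotesize
\begin{tabular}{lcc@{\qquad}lcc}
\hline\hline
$b\to d$&${\cal B}$&${\cal A}$&$b\to s$&${\cal B}$&${\cal A}$\\ \hline
$\bar B^0\to\eta\eta$&0.65&$-0.33$&$\bar B_s\to\pi^0\pi^0$&0.33&$0.03$\\
$\bar B^0\to\eta\eta'$&0.97&$-0.39$&$\bar B_s\to\pi^0\eta$&0.066&$1.00$\\
$\bar B^0\to\eta'\eta'$&0.54&$0.02$&$\bar B_s\to\pi^0\eta'$&0.050&$0.99$\\
$\bar B_s\to\pi^0K^0$&1.41&$0.55$&$\bar B_s\to\eta\eta$&10.9&$-0.07$\\
$\bar B_s\to\eta K^0$&0.80&$0.34$&$\bar B_s\to\eta\eta'$&37.6&$0.00$\\
$\bar B_s\to\eta'K^0$&2.72&$-0.39$&&&\\
\hline\hline
\end{tabular}
\end{table}

\subsection{CP asymmetries}

Table~\ref{tab:cp} lists the measured asymmetries. The difference ${\cal A}(\pi^0K^-)-{\cal A}(\pi^+K^-)$ is $0.126$, compared with the measured $0.110\pm0.012$. The same $c$ gives the observed $\pi^0\pi^0$ rate. The joint explanation of these two puzzles by a large complex $C$ \cite{FAT} thus survives the inclusion of all the $O_{9,10}$ diagrams.

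The asymmetry in $\bar B_s\to\pi^-K^+$ is $0.220$, compared with the measured $0.224\pm0.012$ and with $0.16$ in Ref.~\cite{FAT}. Table~\ref{tab:amp} also gives ${\cal S}(\pi^0\pi^0)=0.56$ and ${\cal S}(\eta K_S)=0.83$, which were not used as data.

\begin{table}[htbp]
\caption{Direct (${\cal A}$) and mixing-induced (${\cal S}$) asymmetries. The last column sums to $18.0$.}\label{tab:cp}
\footnotesize
\begin{tabular}{lcccc}
\hline\hline
Observable&Experiment&Ref.~\cite{FAT}&This work&$\chi^2$\\ \hline
${\cal A}(\pi^-\pi^0)$&$-0.01\pm0.04$&$-0.026$&$0$&0.06\\
${\cal A}(\pi^+\pi^-)$&$0.314\pm0.030$&$0.31$&$0.358$&2.17\\
${\cal A}(\pi^0\pi^0)$&$0.30\pm0.20$&$0.57$&$0.443$&0.51\\
${\cal A}(K^-K^0)$&$-0.085\pm0.10$&$-0.057$&$-0.071$&0.02\\
${\cal A}(K^0\bar K^0)$&$0.0\pm0.4$&$-0.057$&$0$&0.00\\
${\cal A}(\pi^-\eta)$&$-0.14\pm0.07$&$-0.14$&$-0.096$&0.39\\
${\cal A}(\pi^-\eta')$&$0.06\pm0.16$&$0.37$&$0.179$&0.55\\
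${\cal A}(\bar B_s\to\pi^-K^+)$&$0.224\pm0.012$&$0.16$&$0.220$&0.11\\
${\cal A}(\pi^-\bar K^0)$&$-0.003\pm0.015$&$0.003$&$0.003$&0.16\\
${\cal A}(\pi^0K^-)$&$0.027\pm0.012$&$0.065$&$0.0434$&1.88\\
${\cal A}(\pi^+K^-)$&$-0.0831\pm0.0031$&$-0.081$&$-0.0821$&0.10\\
${\cal A}(\pi^0K_S)$&$0.00\pm0.08$&$-0.14$&$-0.110$&1.89\\
${\cal A}(\eta K^-)$&$-0.37\pm0.08$&$-0.22$&$-0.263$&1.80\\
${\cal A}(\eta'K^-)$&$0.004\pm0.011$&$-0.021$&$-0.0047$&0.63\\
${\cal A}(\eta'K_S)$&$0.06\pm0.04$&$0.030$&$0.022$&0.90\\
${\cal A}(\bar B_s\to K^+K^-)$&$-0.162\pm0.035$&$-0.11$&$-0.135$&0.58\\ \hline
${\cal S}(\pi^+\pi^-)$&$-0.670\pm0.030$&$-0.60$&$-0.662$&0.06\\
${\cal S}(K^0\bar K^0)$&$-0.8\pm0.5$&$0.099$&$0$&2.56\\
${\cal S}(\pi^0K_S)$&$0.64\pm0.13$&$0.73$&$0.810$&1.71\\
${\cal S}(\eta'K_S)$&$0.63\pm0.06$&$0.69$&$0.708$&1.71\\
${\cal S}(\bar B_s\to K^+K^-)$&$0.14\pm0.05$&$0.097$&$0.163$&0.22\\
\hline\hline
\end{tabular}
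\end{table}

\subsection{Flavor SU(3) breaking}

No $SU(3)$ breaking parameter has been fitted. Besides masses and lifetimes, the breaking enters through $r$, $g$, $f_q/f_\pi$, $f_s/f_\pi$ and the mixing angle. Assumption (ii) gives $F^{B\to K}/F=1.2$ and $F^{B_s\to K}/F=1$. Sum rule values of the first ratio are somewhat higher, about $1.3$ \cite{BZ}. Such a value would raise the two $b\to d$ penguin rates $K^-K^0$ and $K^0\bar K^0$ and worsen their agreement, so (ii) is a real assumption of the model.

The scaling can be tested without using Eq.~(\ref{point}). Let $\Delta={\cal A}\,{\cal B}\,n_f^2/w$ be the $CP$-violating rate difference with kinematic and lifetime factors removed. The modes $\bar B^0\to\pi^+K^-$ and $\bar B_s\to\pi^-K^+$ have the same $(U;V)$. Equation~(\ref{R}) therefore gives, for all parameter values,
\begin{equation}
-\frac{\Delta(\bar B^0\to\pi^+K^-)}{\Delta(\bar B_s\to\pi^-K^+)}=g^2=1.44 .
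\end{equation}
This is the known $U$-spin relation \cite{He,Gronau}, with its factorizable correction fixed by (ii). The data give $1.33\pm0.18$, and exact $SU(3)$ gives 1.

The breaking matters most for $B_s\to K^+K^-$. Exact $U$ spin would assign to this mode the amplitudes of $B^0\to\pi^+\pi^-$ in Table~\ref{tab:amp}, giving ${\cal B}=15.4\times10^{-6}$. Equation~(\ref{master}) gives $23.3\times10^{-6}$, which reduces the pull from $5.1\sigma$ to $1.7\sigma$.

\section{Conclusion}\label{con}

We have extended the FAT description to all $B_{u,d,s}\to PP$ modes by including $W$ annihilation, penguin exchange and the $O_{9,10}$ partners of the four tree diagrams. These electroweak penguins need no new parameters, because factorizable $SU(3)$ breaking preserves the EWP--tree relations.

With the breaking fixed by decay constants, 13 real parameters describe 44 observables with $\chi^2/{\rm d.o.f.}=44.2/31$. This repairs the annihilation modes of the original FAT analysis, and it uses about half as many parameters as the recent global fits, or fewer. At the $2\sigma$ level, the data listed here require neither enhanced electroweak penguins nor unusually large $SU(3)$ breaking.

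The agreement is acceptable but not excellent. Better measurements of $\Gamma(\pi^+K^-)/\Gamma(\pi^-\bar K^0)$ and of $B_s\to K^0\bar K^0$ would exclude the solution if their central values persist. The predicted modes $B_s\to\pi^0\bar K^0$, $B_s\to\eta'\bar K^0$ and $B^0\to\eta\eta'$ provide independent tests.

\end{document}
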